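\documentclass[leqno,12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\push}{\operatorname{push}}

\begin{document}

\title[Undecidability for Stein structures]{Undecidability for Stein structures on a simply connected $4$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a compact, simply connected, smooth $4$-manifold $X$ such that no algorithm decides whether two Stein structures on $X$ are deformation equivalent. The Stein structures involved are mutually homotopic as almost complex structures, and they fill the same contact $3$-manifold. They arise from simple $3$-fold covers of $D^4$ branched along positive braided surfaces whose braid monodromies differ in a single entry. The proof recovers the word problem of a solvable group from the rigid objects of a wrapped Fukaya category.
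\end{abstract}

\maketitle

\section{Introduction.}

A \textit{compact Stein surface} can be specified, up to deformation, by a finite amount of data. One may use a Legendrian Kirby diagram, by Eliashberg \cite{El} and Gompf \cite{Go}, or a positive allowable Lefschetz fibration (PALF) over $D^2$, by Loi and Piergallini \cite{LP} and Akbulut and Ozbagci \cite{AO}. One may also use a simple cover of $D^4$ branched along a positive braided surface \cite{LP}. Two Stein surfaces are \textit{deformation equivalent} if, under some diffeomorphism, their Stein structures are homotopic. It is natural to hope that these finite descriptions lead to a classification of the Stein structures on a given smooth $4$-manifold.

Stein structures on one $4$-manifold have usually been distinguished by their first Chern classes or by their contact boundaries \cite{LM, KOU}. For instance, Oba \cite{Ob} found arbitrarily many diffeomorphic covers of $D^4$ with a common branch set and different first Chern classes. The problem list \cite[Problem 4.96]{K3} asks whether two diffeomorphic Stein fillings of one contact $3$-manifold, with the same first Chern class, can be different. Iida \cite{Ii} recently obtained such a pair from a fake projective plane. His two structures have different $\mathrm{Spin}^c$ structures on a manifold which is not simply connected, and he raised the question of a simply connected example.

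In this paper, we show that the classification is algorithmically impossible even when the smooth manifold is fixed and simply connected, and the almost complex structure and the contact boundary are fixed as well.

\begin{theorem}\label{thm: main}
There exist a compact, simply connected, smooth $4$-manifold $X$, a finitely presented group $G$ with unsolvable word problem, and Stein structures $J_w$ on $X$, indexed by the words $w$ in the generators of $G$, such that
\begin{enumerate}
\item all $J_w$ have $c_1=0$ and are mutually homotopic as almost complex structures,
\item the contact structures which they induce on $\del X$ are mutually contactomorphic,
\item $J_w$ is deformation equivalent to $J_1$ if and only if $w=1$ in $G$, and
\item the monodromy of a PALF for $(X,J_w)$ can be computed from $w$.
\end{enumerate}
Hence, no algorithm recognizes $J_1$ among the Stein structures on $X$.
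\end{theorem}

Here $1$ is the empty word. If $w\neq 1$ in $G$, then $J_w$ and $J_1$ are not even deformation equivalent as Liouville structures, because their derived wrapped Fukaya categories are inequivalent. Any one such $w$ answers Iida's question.

This theorem should be compared with what is known in high dimensions. There, Seidel \cite{Se1} proved an unrecognizability theorem for Liouville domains, and McLean \cite{Mc} proved one for Stein structures on $\mathbb{R}^{2n}$ with $n>7$. These constructions hide a group by attaching subcritical $2$-handles, and they control the diffeomorphism type by high-dimensional handle theory. Neither tool is available in dimension four, and $D^4$ itself has only one Stein structure up to deformation equivalence \cite{CE}. The same uniqueness holds on every compact surface with boundary, so four is the lowest dimension in which Theorem \ref{thm: main} can hold. For undecidability of abstract semifree dg algebras, see \cite{MR}.

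We can restate Theorem \ref{thm: main} in terms of branched covers. By a \textit{positive band} we mean a conjugate of a standard generator of a braid group.

\begin{corollary}\label{cor: braided}
There exist a simple $3$-fold covering $q$ of the disk, liftable positive bands $\beta_1,\dots,\beta_d$, and a liftable positive band $\beta(w)$ computable from $w$, with the following property. Let $S_w$ be the braided surface with braid monodromy $(\beta_1,\dots,\beta_d,\beta(w))$. Then the covers of $D^4$ branched along $S_w$ and extending $q$ are simply connected, mutually diffeomorphic, and have contactomorphic boundaries, but no algorithm decides whether the Stein structures associated to two of them are deformation equivalent.
\end{corollary}

We obtain $(X,J_w)$ from a Lefschetz fibration $A_w$ over an annulus by killing $\pi_1(A_w)$ with $2$-handles along stabilized knots, which do not change the wrapped Fukaya category. Only one vanishing cycle depends on $w$, and a smooth move removes this dependence. However, $w$ determines whether a certain Reeb orbit is contractible in $A_w$. The main point is to detect this from the category alone. The idea that rigid objects lift to coverings comes from Seidel \cite{Se2}; see also \cite{GG} for graded algebras and \cite{Ka} for a use of auxiliary gradings on wrapped Fukaya categories. The implication ``if'' in (3) combines ideas of Mihailova \cite{Mi} and Auroux \cite{Au}.

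In Section 2, we collect the facts we need on mapping class groups, Lefschetz fibrations, wrapped Fukaya categories and the group $G$. In Section 3, we first prove a lifting lemma for rigid objects. Next, we construct the Stein surfaces and examine their Reeb chords. Finally, we prove Theorem \ref{thm: main} and Corollary \ref{cor: braided}.

Throughout, $k$ is an algebraic closure of the field with two elements. We work with Weinstein domains. By \cite{CE}, each is deformation equivalent to a Stein domain, and Stein and Weinstein deformation equivalence agree.

\section{Preliminaries.}

\subsection{Mapping class groups of framed surfaces.}\label{section: mcg}

Let $F$ be a compact, connected, oriented surface with boundary. We write $t_c$ for the right-handed Dehn twist along a simple closed curve $c$. A \textit{framing} $\phi$ of $F$ is a nowhere zero vector field, and $\phi(c)$ denotes the winding number of an oriented curve $c$. The winding numbers of the boundary components add up to $\chi(F)$, and any framing along $\del F$ satisfying this condition extends over $F$. Two extensions differ by an element of $H^1(F,\del F)\cong H_1(F)$, and $t_c$ changes $\phi$ by $\pm\phi(c)[c]$. A curve $c$ is \textit{admissible} if it is nonseparating and $\phi(c)=0$.

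\begin{theorem}[Calderon and Salter {\cite[Proposition 5.11]{CS}}]\label{thm: CS}
If $F$ has genus at least $5$, every mapping class preserving $\phi$ up to homotopy relative to $\del F$ is a product of Dehn twists along admissible curves and their inverses.
\end{theorem}

\subsection{Lefschetz fibrations over the annulus.}\label{section: LF}

Let $\lambda$ be a Weinstein form on $F$. Set
\[
U=F\times S^1\times[-1,1],\qquad \del_\pm U=F\times S^1\times\{\pm1\},
\]
with the Liouville form $\lambda+p\,d\theta$, where $\theta\in\mathbb{R}/\Z$ and the corners are rounded. We freely enlarge $F$ in its completion and scale $\lambda$ down. A nonseparating curve $c$ is then isotopic to an exact one, so it has a Legendrian lift in any thin slab $F\times(\theta_0-\varepsilon,\theta_0+\varepsilon)$ of $\del_\pm U$. The lift is unique up to Legendrian isotopy, and its contact framing is the page framing. Attaching Weinstein handles along lifts in disjoint slabs gives a Lefschetz fibration over the annulus. The cocore $C_c$ of the handle along $c$ is a thimble.

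The following standard moves preserve the deformation class (cf. \cite{GP}).
\begin{itemize}
\item[(M1)] Apply one mapping class of $F$ to all the curves.
\item[(M2)] Exchange two curves $b$ and $c$ in adjacent slabs, and replace $c$ by $t_b^{\pm1}(c)$. The sign depends only on the direction in which $b$ moves.
\end{itemize}
The Hurwitz move (M2) is a Legendrian isotopy of $c$ over the handle attached along $b$. Hence, it also applies when the lift of $c$ has been stabilized. Neither move affects attaching circles in $\del F\times S^1\times[-1,1]$.

Suppose $F$ has a framing $\phi$. For an even integer $N$, let $\tau_N$ be the trivialization of the canonical bundle of $U$ given by $\phi$ and a framing of the annulus which turns $N/2$ times along $S^1$. The lift of an admissible curve has rotation number zero with respect to every $\tau_N$.

\subsection{Wrapped Fukaya categories.}\label{section: W}

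Let $M$ be a Weinstein domain with trivialized canonical bundle. We write $\W(M)$ for its split-closed derived wrapped Fukaya category, $\Z$-graded and defined over $k$. It is invariant under Liouville deformation. We use the following facts.

\begin{itemize}
\item[(W1)] The cocores generate $\W(M)$ \cite{CDGG, GPS}. For cocores $L,L'$, the space $\Hom^*(L,L')$ is the cohomology of a complex generated by the Reeb chords from $\del L$ to $\del L'$, together with the unit if $L=L'$. All operations respect homotopy classes of paths. Thus, the $A_\infty$-category of cocores is graded by $\pi_1(M)$.

\item[(W2)] Suppose $M$ is obtained from $M_0$ by attaching critical handles along a Legendrian link. Then there is a functor $V:\W(M)\to\W(M_0)$ which is, up to split closure, the $A_\infty$-quotient by the new cocores. It commutes with the functors induced by a Liouville sector in $M_0$ disjoint from the link. This follows from the stop removal and homotopy pushout theorems of \cite{GPS}.

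\item[(W3)] The cocore of a handle attached along a stabilized Legendrian knot is zero, so in this case $V$ is an equivalence. Indeed, its endomorphism algebra is the Chekanov--Eliashberg algebra of the knot \cite{BEE, Ek, EL}, in which a small zigzag makes the unit exact \cite{Ch}.

\item[(W4)] Let $F$ be framed with $\chi(F)<0$, and take an ideal triangulation whose vertices are the components of $\del F$. For edges $\eta,\eta'$, a \textit{boundary path} is a path along $\del F$, in the Reeb direction, from an end of $\eta$ to an end of $\eta'$. These paths, and the unit if $\eta=\eta'$, form a basis of $\Hom^*(\eta,\eta')$ in $\W(F)$. The product is concatenation when the ends match and is zero otherwise. A full loop $z_v$ around a vertex $v$ has degree $-2\phi(v)$. The three \textit{corners} of a triangle, regarded as boundary paths, form an exact triangle up to shifts. See \cite{HKK}.

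\item[(W5)] Choose $\lambda$ so that the edges are the cocores of $F$, and set $L_\eta=\eta\times\{0\}\times[-1,1]$. These are the cocores of $U$. By the K\"unneth theorem \cite{GPS}, there are multiplicative isomorphisms
\[
\Hom^*_{\W(U)}(L_\eta,L_{\eta'})\cong \Hom^*_{\W(F)}(\eta,\eta')\otimes k[u^{\pm1}].
\]
We choose the sign in $\tau_N$ so that $u$, which winds once positively around $S^1$, has degree $N$.
\end{itemize}

\subsection{Kharlampovich's group.}\label{section: group}

Kharlampovich \cite{Kh} constructed a finitely presented group with unsolvable word problem whose commutator subgroup is an extension of two elementary abelian $2$-groups (see also \cite{KMS}). Passing to a subgroup of finite index, we obtain a finitely presented group $G$ with unsolvable word problem and a normal, locally finite $2$-subgroup with free abelian quotient. We fix this $G$ and set
\[
Q=\Z\times(\Z\wr G),\qquad \Gamma=\Z\times Q,
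\]
where $\Z\wr G=\Z[G]\rtimes G$. The group $Q$ has a finite subnormal series, each factor of which is torsion-free abelian or a locally finite $2$-group. Let $G*\langle s\rangle\to\Z\wr G$ be the homomorphism sending $s$ to $1\in\Z[G]$. If $w\neq1$ in $G$, the image of the commutator $[s,w]$ is a nonzero element of $\Z[G]$, so it has infinite order.

\section{Main Results.}

Let $\A$ be an $A_\infty$-category over $k$ with a grading by $\Gamma$, in addition to its cohomological grading. The first component of a $\Gamma$-degree is called the \textit{weight}. We consider two conditions on the cohomology of each morphism complex of $\A$:
\begin{itemize}
\item[(F1)] the part of each fixed $\Gamma$-degree is finite-dimensional;
\item[(F2)] the part of each fixed weight and fixed cohomological degree is finite-dimensional.
\end{itemize}

For a subgroup $H\subset\Gamma$, define the covering category $\A_H$ as follows. Its objects are pairs $(L,\gamma)$, where $L$ is an object of $\A$ and $\gamma\in\Gamma$. The morphisms from $(L,\gamma)$ to $(L',\gamma')$ are the sums of morphisms from $L$ to $L'$ of degrees $g$ with $\gamma g\gamma'^{-1}\in H$. Let $\T_H$ be the derived category of perfect $\A_H$-modules. Then $\T_\Gamma$ is the split-closed derived category of $\A$.

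For $H\subset H'$, the induction functor $\pi:\T_H\to\T_{H'}$ is faithful, since $\A_H$ is a bimodule summand of $\A_{H'}$. If $H$ is normal in $H'$, morphism spaces between induced objects are graded by $H'/H$, and their neutral components are the morphism spaces of $\T_H$. A \textit{lift} of $E\in\T_\Gamma$ is an object $\widetilde E\in\T_{\{1\}}$ with an isomorphism $\pi\widetilde E\cong E$. Lifts can be translated by elements of $\Gamma$. Lifts of $E$ and $E'$ determine a $\Gamma$-grading of $\Hom^*(E,E')$, and we call a morphism of trivial $\Gamma$-degree \textit{neutral}.

\begin{definition}
An object $E$ of a $k$-linear triangulated category is \textit{strongly rigid} if
\begin{enumerate}
\item $\Hom^1(E,E)=0$,
\item the algebra $O=\Hom^0(E,E)$ is isomorphic to $k$ or to $k[x,y]/(xy)$, and
\item $\Hom^j(E,E')$ is a finitely generated $O$-module for all $j$ and all objects $E'$.
\end{enumerate}
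\end{definition}

Since $O$ is Noetherian, it suffices to check (3) on split-generators. Note that this definition does not refer to any $\Gamma$-grading.

\begin{lemma}\label{lemma: lift}
If $\A$ satisfies {\rm(F2)}, every strongly rigid object of $\T_\Gamma$ has a lift.
\end{lemma}

\begin{proof}
By (F2), every space $\Hom^j$ in $\T_H$ is finite-dimensional when $H\subset Q$. The only finite-dimensional subalgebra of $k[x,y]/(xy)$ is $k$. Hence, for $H\subset Q$, an object of $\T_H$ which induces a strongly rigid object is itself strongly rigid, with $O=k$.

We claim the following. Let $H\subset Q$ be normal in $H'\subset\Gamma$, and suppose that $K=H'/H=\langle\zeta\rangle$ is $\Z$ or $\Z/2$. Then every strongly rigid $E\in\T_{H'}$ is induced from $\T_H$. Note that $O\neq k$ can occur only if $H'\not\subset Q$, and then $K=\Z$.

First, we show that $E$ is a summand of an induced object. For a module $E'$, let $E'^{\sharp}$ be the module obtained by restricting to $\A_H$ and inducing back. It is $E'\otimes k[K]$, where a morphism $m$ of degree $g\in K$ acts by $m\otimes g$. If $E'$ is representable, $E'^{\sharp}$ is $k[K]$-linearly isomorphic to the untwisted module $E'\otimes k[K]$. Passing to cones and summands, we see that $\Hom^j(E,E'^{\sharp})$ is finitely generated over the Noetherian ring $O\otimes k[K]$ for every perfect $E'$.

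If $K=\Z$, the exact triangle $E^\sharp\xrightarrow{\zeta-1}E^\sharp\to E$ gives an exact sequence
\[
\Hom^0(E,E^\sharp)\to O\to\Hom^1(E,E^\sharp)\xrightarrow{\zeta-1}\Hom^1(E,E^\sharp)\to0.
\]
A surjective endomorphism of a Noetherian module is injective, so $E^\sharp\to E$ has a section. If $K=\Z/2$, there is an exact triangle $E\to E^\sharp\to E$ because $k$ has characteristic two, and it splits because $\Hom^1(E,E)=0$. The restriction of $E$ is a filtered colimit of perfect modules, and $E$ is compact. Thus, in both cases, $E$ is a summand of $\pi E_0$ for some $E_0\in\T_H$.

Next, set $R=\Hom^0(\pi E_0,\pi E_0)$. This is a $K$-graded algebra whose neutral component $R_0$ is finite-dimensional. Let $e=\sum e_n$ be the idempotent defining $E$, written as a sum of homogeneous terms, and set $I=ReR$. The image of $\sum e_n\zeta^n$ in $(R/I)[K]$ is an idempotent divisible by $\zeta-1$. It is therefore divisible by every power of $\zeta-1$, so it is zero. This shows that $I$ is a graded ideal. Moreover, $I^2=I$, and $I$ is finitely generated as a right ideal because $Re=\Hom^0(E,\pi E_0)$ is finitely generated over $eRe=O$.

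Take a minimal set $m_1,\dots,m_l$ of homogeneous generators of this right ideal. Since $I=I^2$, we can write $m_1=\sum m_iz_i$ with $z_i\in I$ and $z_1\in I\cap R_0$. By minimality, $1-z_1$ is not invertible. Hence, the ideal $I\cap R_0$ is not nilpotent, and it contains a primitive idempotent of $R_0$. Let $E_1$ be the corresponding summand of $E_0$. Since this idempotent lies in $ReR$, the object $\pi E_1$ is a summand of a finite sum of copies of $E$. Finitely generated projective $O$-modules are free; for $k[x,y]/(xy)$, this follows by patching free modules on the two axes. Therefore, $\pi E_1\cong E^{\oplus r}$ for some $r\geq1$.

It remains to show $r=1$. The matrix algebra $\mathrm{Mat}_r(O)$ now has a $K$-grading with local neutral component $\Hom^0(E_1,E_1)$. If $O\neq k$, the ideal generated by $x$ and $y$ is invariant under all automorphisms, in particular under the action of $k^*$ defining the $\Z$-grading. So in all cases $\mathrm{Mat}_r(k)$ has a $K$-grading with local neutral component. Its homogeneous non-units span a proper ideal, which must be zero. Thus, each component has dimension at most one and consists of units and zero. It follows that $r^2\leq2$ if $K=\Z/2$, and that only the neutral component occurs if $K=\Z$. This proves the claim.

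We apply the claim first to $Q\subset\Gamma$, and then descend along the series of Section \ref{section: group}. Let $Q''\subset Q'$ be consecutive terms. An object of $\T_{Q'}$ is given by a twisted complex and an idempotent, which involve finitely many degrees. It is therefore induced from a finitely generated subgroup $H'\subset Q'$. The quotient $H'/(H'\cap Q'')$ is a free abelian group of finite rank or a finite $2$-group. Finitely many applications of the claim show that a strongly rigid object of $\T_{Q'}$ is induced from $H'\cap Q''$, hence from $Q''$. Repeating this, we reach the trivial group.
\end{proof}

\begin{lemma}\label{lemma: homogeneous}
Suppose $\A$ satisfies {\rm(F2)}. Let $E_1,E_2,E_3\in\T_\Gamma$ be strongly rigid objects with chosen lifts.
\begin{enumerate}
\item If $\Hom^j(E_1,E_2)$ is a cyclic module over $O=\Hom^0(E_1,E_1)$ whose generators are exactly the nonzero scalar multiples of $c$, then $c$ is $\Gamma$-homogeneous.
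\item If $E_1\xrightarrow{c_1}E_2\xrightarrow{c_2}E_3\xrightarrow{c_3}E_1[1]$ is exact, $c_2\neq0$, and $c_1,c_2$ are neutral, then $c_3$ is neutral.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The weights define compatible actions of $k^*$ on $O$ and on the module. They permute the generators, so $c$ has a single weight. The weight zero part of $O$ is a finite-dimensional subalgebra, hence is $k$. Thus, the weight space containing $c$ is $kc$. Since this space is a sum of $\Gamma$-components, $c$ is homogeneous.

(2) The cone of $c_1$ in $\T_{\{1\}}$ gives a second lift of $E_3$, for which $c_2$ and $c_3$ are neutral. By (1), the identity of $E_3$ is homogeneous as a morphism between the two lifts. It is neutral because $c_2$ is nonzero and neutral for both. Hence, $c_3$ is neutral for the original lift.
\end{proof}

We now construct the fiber. The next lemma encodes the word problem in a group generated by finitely many admissible twists.

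\begin{lemma}\label{lemma: surface}
There exist a framed surface $(F_0,\phi)$ with four boundary components, a homomorphism $\rho:\pi_1(F_0)\to Q$, a finite set $B$ of admissible curves killed by $\rho$, a curve $\ell\in B$, and mapping classes $g_w$ computable from $w$, such that
\begin{enumerate}
\item each boundary component has nonzero winding number, and its image under $\rho$ has first coordinate $\pm1$,
\item $g_w$ preserves $\phi$ relative to the boundary, and $g_1$ is the identity,
\item $\rho(g_w(\ell))$ is conjugate to $(0,[s,w]^{\pm1})$, and
\item if $w=1$ in $G$, then $g_w\in\langle t_b\mid b\in B\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a presentation $\langle y_1,\dots,y_n\mid r_1,\dots,r_m\rangle$ of $G*\langle s\rangle$ which includes the original generators and in which each relator is a product of distinct generators in increasing order. To obtain one, first add a generator $\bar y$ and a relator $y\bar y$ for each original generator $y$. Then replace the successive letters of the original relators by new generators $y'$, adding the relator $\bar y y'$ when $y'$ replaces $y$, and $yy'$ when it replaces $y^{-1}$.

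Let $P$ be a disk with $n$ holes, and let $D\subset P$ be a small disk. Identify $\pi_1(P,D)$ with the free group on $y_1,\dots,y_n$ in the standard way, so that each $r_j$ is a simple loop. Let $\Sigma=P\cup P'$ be the double of $P$, and let $D'\subset P'$ be the mirror image of $D$. For each $i$, choose an annulus in $P$ containing $D$ and having the $i$-th hole as a boundary component, and let $\Omega_i\subset\Sigma$ be its double along that component.

Take two copies $\Sigma_1,\Sigma_2$ of $\Sigma-\mathrm{Int}(D\cup D')$. Join the two copies of $\del D$ by a genus five surface $T$ with two boundary components, and join the two copies of $\del D'$ by a copy $T'$ of $T$. Write $f$ and $f'$ for the curves $\del D$ and $\del D'$ in $\Sigma_1$. Finally, choose a small disk in $P'$ missing all $\Omega_i$, and make two holes in each of its two copies. The resulting surface is $F_0$.

Collapsing $T$ and $T'$ to $D$ and $D'$ and folding $\Sigma$ onto $P$, we obtain a map $F_0\to P$, hence a homomorphism $\pi_1(F_0)\to\Z\wr G$. This is the second coordinate of $\rho$. The first is the intersection number with two short arcs joining the four holes in pairs.

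Give $T$ and $T'$ identical framings, with boundary winding number $1$ at $\Sigma_1$ and $-11$ at $\Sigma_2$. By Section \ref{section: mcg}, they extend to a framing $\phi$ of $F_0$ with winding number $-n$ at each hole in $\Sigma_1$ and $-n-12$ at each hole in $\Sigma_2$. This gives (1).

On the copy of $P-D$ in $\Sigma_1$, the framing extends over $D$. Dragging $D$ around loops, while keeping it parallel to the framing, defines a homomorphism $\push$ from $\pi_1(P,D)$ to the mapping class group of $F_0$. Its image is supported in this copy of $P-D$ and preserves $\phi$ relative to the boundary. Set $g_w=\push([s,w])$. This gives (2).

Let $\ell$ consist of the two copies of an arc in $\Omega_1$ from $D$ to $D'$, joined by arcs through $T$ and $T'$. It meets $f$ once and is killed by $\rho$. Since $\phi(f)=\pm1$, we can make $\ell$ admissible by applying a power of $t_f$. Dragging $D$ around a loop inserts that loop into the arc $\ell\cap\Sigma_1$, which gives (3).

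Let $\mathcal K$ be the group generated by the twists along all admissible curves killed by $\rho$. The class $\push(r_j)$ is supported in the union of $T$ and a neighborhood of $f\cup r_j$. This subsurface has genus five, $\rho$ is trivial on it, and $\push(r_j)$ preserves its framing relative to its boundary. By Theorem \ref{thm: CS}, $\push(r_j)\in\mathcal K$.

Next, let $e\subset\Omega_i$ be an arc from $D$ to $D'$. The preimage $F_e\subset F_0$ of a disk neighborhood of $D\cup e\cup D'$ consists of $T$, $T'$ and two pairs of pants, and $\rho$ is trivial on it. Perform the right-handed half-twist along $e$ on both pairs of pants and exchange $T$ with $T'$. This diffeomorphism of $F_e$ changes $\phi$ only in the pairs of pants, hence by an integral combination of $[f]$ and $[f']$ in $H_1(F_e)$. Since $f$ and $f'$ have winding numbers $\pm1$, we can cancel the change by powers of $t_f$ and $t_{f'}$. The resulting class $\sigma_e$ lies in $\mathcal K$ by Theorem \ref{thm: CS}.

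Take disjoint arcs $e,e'$ which, together with $D$ and $D'$, form the core of $\Omega_i$. The product of their half-twists carries $D$ once around $\Omega_i\cap P$, and carries $D'$ once around $\Omega_i\cap P'$ in the opposite direction. Therefore, one of $(\sigma_e\sigma_{e'})^{\pm1}$, call it $d_i$, is the product of $\push(y_i)$, a power of $t_f$, and a class supported outside the copy of $P-D$ in $\Sigma_1$. It follows that
\[
d_i\push(y)d_i^{-1}=\push(y_iyy_i^{-1})\qquad\text{for all }y\in\pi_1(P,D).
\]
Let $B$ consist of $\ell$ and finitely many curves sufficient to express all $d_i$ and $\push(r_j)$ as elements of $\mathcal K$. Then $\langle t_b\mid b\in B\rangle$ contains the image under $\push$ of the normal closure of $r_1,\dots,r_m$. This gives (4).
\end{proof}

Isotope $\ell$ so that it contains a short segment of a boundary component $\del_0$ of $F_0$, and let $\alpha$ be the remaining arc of $\ell$. Attach an oriented band to $F_0$ at the two ends of $\alpha$, and call the resulting surface $F$. Let $a$ be the union of $\alpha$ and the core of the band. The component $\del_0$ splits into two components $\delta$ and $\delta'$, where $\delta$ contains the short segment. After an isotopy,
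\begin{equation}\label{eq: pants}
a,\ \ell \text{ and }\delta\text{ bound a pair of pants.}
\end{equation}
Extend $\phi$ over the band so that $a$ is admissible. Then $\phi(\delta)=-1$ and $\phi(\delta')=\phi(\del_0)$. Thus, all five boundary components of $F$ have nonzero winding numbers.

Extend $g_w$ by the identity and set $a_w=g_w(a)$. This curve is admissible and runs over the band once. Hence, $\rho$ has a unique extension $\rho_w:\pi_1(F)\to Q$ killing $a_w$. Applying $g_w$ to (\ref{eq: pants}), we see that $\rho_w(\delta)$ is conjugate to $(0,[s,w]^{\pm1})$. Consequently, $\rho_w(\delta')$ has first coordinate $\pm1$, and
\begin{equation}\label{eq: order}
\text{if $w\neq1$ in $G$, every component of $\del F$ has infinite order under $\rho_w$.}
\end{equation}

Define $A_w$ by attaching Weinstein handles to $U=F\times S^1\times[-1,1]$ along $a_w$ in $\del_+U$ and along the curves of $B$ in $\del_-U$. We order the latter so that $\ell$ comes first, starting from $\theta=0$ in the Reeb direction. Every $\tau_N$ extends over $A_w$.

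Fix a large even integer $N$; it will be specified after Lemma \ref{lemma: window} and depends only on $A_1$. Choose nonseparating curves in $F_0$ which normally generate $\pi_1(F_0)$, and lift them to further slabs of $\del_-U$. Add the Legendrian knot $\{x_0\}\times S^1\times\{0\}$, where $x_0\in\del F_0-\del_0$. Stabilize each of these additional knots at least once, so that its rotation number with respect to $\tau_N$ becomes zero. Define $X_w$ by attaching Weinstein handles to $A_w$ along the stabilized knots. Then $X_w$ is simply connected, $c_1(X_w)=0$, and (W3) gives
\begin{equation}\label{eq: flexible}
\W(X_w)\simeq\W(A_w).
\end{equation}

\begin{lemma}\label{lemma: topology}
All $X_w$ are orientation-preservingly diffeomorphic, and their boundaries are contactomorphic. If $w=1$ in $G$, then $X_w$ is Weinstein deformation equivalent to $X_1$.
\end{lemma}

\begin{proof}
Write $U=Z\times S^1$, where $Z=F\times[-1,1]$ is obtained from $Z_0=F_0\times[-1,1]$ by attaching a $3$-dimensional $1$-handle. Up to smooth isotopy, all attaching circles other than $a_w$ lie over a fixed compact subset $Z_*\subset\del Z_0$, consisting of a subsurface of $\mathrm{Int}\,F_0\times\{-1\}$ and a neighborhood of $(x_0,0)$. The curve $a_w\times\{1\}\subset\del Z$ runs over the $1$-handle and returns along the embedded arc $g_w(\alpha)\times\{1\}$.

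Shrink the feet of the $1$-handle to small disks at the ends of this arc, and slide one foot along the arc until it is next to the other. This identifies $Z$ with the boundary sum of $Z_0$ and a solid torus, formed at a disk independent of $w$, and carries $a_w$ to a longitude of the solid torus. Any two longitudes are related by twisting along a meridian disk. We thus obtain a diffeomorphism $\psi$ of $Z$ which is the identity near $Z_*$ and carries $a\times\{1\}$ to $a_w\times\{1\}$. The map $\psi\times\mathrm{id}_{S^1}$ preserves page framings, so it carries the framed attaching link of $X_1$ to that of $X_w$. This proves the first assertion.

By Moser's argument and a correction of the flux, $g_w$ has a representative $g$ with $g^*\lambda=\lambda-dh$, where both $g$ and $h$ are supported in the interior of the enlarged surface $F$. The map $(x,\theta)\mapsto(g(x),\theta+h(x))$ preserves $\lambda+d\theta$ on $\del_+U$. It extends by the identity to a contactomorphism of $\del U$, which carries the lift of $a$ to a lift of $a_w$ and fixes the other attaching circles. This proves the second assertion.

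For $b\in B$, move the slab of $b$ once around $S^1$ by (M2). The curves in $\del_-U$ return to their original order, and each is replaced by its image under $t_b^{\epsilon}$ for one sign $\epsilon$. Now apply $t_b^{-\epsilon}$ by (M1). The only net effect is to apply $t_b^{-\epsilon}$ to the curve in $\del_+U$. Therefore, applying any element of $\langle t_b\mid b\in B\rangle$ to that curve preserves the deformation class. The last assertion follows from Lemma \ref{lemma: surface} (4).
\end{proof}

To study $\W(A_w)$, we choose a triangulation adapted to (\ref{eq: pants}). The complement of the pair of pants is connected, because $\alpha$ does not separate $F_0$. Name the four vertices other than $\delta$ as $p_1,p_2,q_1,q_2$. In this complement, join $p_1,p_2$ to $a$ and $q_1,q_2$ to $\ell$ by disjoint arcs. A neighborhood of the pants and these arcs is an ideal annulus with vertices $p_1,p_2$ on one side, $q_1,q_2$ on the other side, and $\delta$ inside. Divide it by the seven edges
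\begin{equation}\label{eq: edges}
p_1q_1,\quad p_2q_2,\quad p_2q_1,\quad \delta p_1,\quad \delta p_2,\quad \delta q_1,\quad \delta q_2
\end{equation}
into six triangles. The curves $a$ and $\ell$ cut off the following corners.
\[
\begin{array}{c|cccccc}
\text{triangle}&\delta p_1q_1&\delta p_1p_2&\delta q_1q_2&\delta p_2q_2&p_2q_1q_2&p_1p_2q_1\\ \hline
a&p_1&\delta&\text{none}&p_2&p_2&q_1\\
\ell&q_1&\text{none}&\delta&q_2&p_2&q_1
\end{array}
\]
Extend this to an ideal triangulation of $F$, and choose $\lambda$ as in (W5). Each of $a$ and $\ell$ meets each edge at most once. Each cuts off corners on both of its sides, so we can make it exact without creating further intersections.

The cocores of $A_w$ are the disks $L_\eta$ and the thimbles, and they are mutually disjoint. We use the usual contact form on the rounded boundary of a Lefschetz fibration (cf. \cite{LVW}). There is a decomposition
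\[
\del A_w=Y_+\cup Y_0\cup Y_-
\]
invariant under the Reeb flow. The parts $Y_\pm$ are mapping tori, on which $\pm\theta$ increases along the flow. The boundary of a thimble $C_c$ is a lift of $c$, which we place in a thin slab of $Y_\pm$ just before the corresponding Dehn twist. The part $Y_0$ is the same as for the product $U$. It is a union of tori with linear flows, whose direction turns monotonically from $\del_\theta$ through the direction of $\del F$ to $-\del_\theta$.

Lift $\theta$ to a real function which is zero on each $L_\eta$, and takes values in $(0,1)$ or $(-1,0)$ on the thimbles ending in $Y_+$ or $Y_-$, respectively. Define the weight of a chord $c$ by
\[
\wt(c)=\textstyle\int_c d\theta+\theta(\text{start})-\theta(\text{end})\in\Z.
\]
Replacing $\tau_0$ by $\tau_N$ adds $N\wt(c)$ to its degree. The chords are of two kinds.
\begin{itemize}
\item[(R0)] A chord in $Y_0$ joins some $L_\eta$ to some $L_{\eta'}$. There is one for each boundary path $c$ and each weight $n\in\Z$, and its degree is $\deg c+Nn$.
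\item[(R1)] The chords in $Y_\pm$ have weights $n$ with $\pm n\geq0$. After a small perturbation, there are finitely many of each weight, and
\[
|\deg-Nn|\leq\kappa(|n|+1)
\]
for a constant $\kappa$ depending on $w$ but not on $N$ or $n$.
\end{itemize}
Indeed, the length of a chord in $Y_\pm$ is bounded linearly in $|n|+1$, and its index with respect to $\tau_0$ is bounded linearly in its length. The weight and $\rho_w$ define a homomorphism $\pi_1(A_w)\to\Gamma$. Hence, the $A_\infty$-category $\A_w$ of cocores of $A_w$ is $\Gamma$-graded.

\begin{lemma}\label{lemma: finite}
If $w\neq1$ in $G$, then $\A_w$ satisfies {\rm(F1)} and {\rm(F2)}.
\end{lemma}

\begin{proof}
Fix two cocores and a weight. There are finitely many chords of type (R1). The chords of type (R0) form finitely many sequences, corresponding to boundary paths $cz_v^m$ with $m\geq0$. The members of one sequence have distinct $\Gamma$-degrees by (\ref{eq: order}), and distinct cohomological degrees because $\phi(v)\neq0$.
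\end{proof}

We next turn to $A_1$, and write $V:\W(A_1)\to\W(U)$ for the functor of (W2).

\begin{lemma}\label{lemma: window}
Let $j_0$ exceed the absolute values of the degrees of all weight zero chords in $Y_\pm$. For sufficiently large $N$, the following hold in $\W(A_1)$.
\begin{enumerate}
\item The map $V:\Hom^j(L_\eta,L_{\eta'})\to\Hom^j_{\W(U)}(L_\eta,L_{\eta'})$ has finite-dimensional kernel for all $j$, and it is bijective for $|j|\leq j_0$.
\item For $c\in\{a,\ell\}$, the space $\bigoplus_{|j|\leq j_0}\Hom^j(L_\eta,C_c)$ has dimension $|\eta\cap c|\in\{0,1\}$.
\item The thimbles, and the objects $L_\eta$ for the seven edges {\rm(\ref{eq: edges})}, are strongly rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pass to a minimal model and compute the quotient by the thimbles with the normalized bar complex. The cone of $V$ is then spanned by words of homogeneous non-unit morphisms
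\[
L_\eta\to C_{c_1}\to\cdots\to C_{c_r}\to L_{\eta'}\qquad(r\geq1).
\]
The degree of a word is the sum of the degrees of its letters minus $r$. Each letter has the weight and degree of a chord of type (R1). There are no morphisms between thimbles ending in $Y_+$ and thimbles ending in $Y_-$, so all letters in a word come from the same side.

The last letter has nonzero weight, so the total weight $n$ is nonzero. A letter of weight zero strictly advances in the order of the slabs. Thus, $r$ is at most a constant times $|n|$. It follows from (R1) that there are finitely many words of weight $n$, and that their degrees have absolute value at least $(N-\kappa')|n|$, where $\kappa'$ is independent of $N$ and $n$. For large $N$, the cone is therefore finite-dimensional in each degree and vanishes in degrees $|j|\leq j_0+1$.

(2) By (R1), only chords of weight zero contribute in degrees $|j|\leq j_0+1$. The curve $c$ comes first on its side, so these chords correspond to the points of $\eta\cap c$.

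(3) For a thimble $C$ and any cocore $L$, the spaces $\Hom^j(C,L)$ and $\Hom^j(L,C)$ are finite-dimensional by (R1). Every chord from $C$ to itself has nonzero weight. Hence, $\Hom^0(C,C)=k$ and $\Hom^1(C,C)=0$, so $C$ is strongly rigid.

Let $\eta$ be one of the seven edges. It has distinct vertices $v,v'$. By (W4) and (W5), its endomorphism algebra in $\W(U)$ is
\[
k[z_v,z_{v'}]/(z_vz_{v'})\otimes k[u^{\pm1}],
\]
where all three variables have nonzero even degrees. By (1), we get $\Hom^1(L_\eta,L_\eta)=0$ and $O=k[x,y]/(xy)$. Here $x$ is the degree zero monomial $z_v^mu^n$ with least $m>0$, and $y$ is defined likewise at $v'$. For any edge $\eta'$, the monomials of degree $j$ in $\Hom^*(\eta,\eta')\otimes k[u^{\pm1}]$ are obtained from finitely many of them by multiplication by powers of $x$ or $y$. Since $O$ is Noetherian, (1) implies that $\Hom^j(L_\eta,L_{\eta'})$ is finitely generated over $O$. Thus, $L_\eta$ is strongly rigid.
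\end{proof}

The sector $F\times T^*[-\varepsilon,\varepsilon]$ around $\theta=0$ avoids the attaching circles. With the K\"unneth functor, it gives an exact functor $\W(F)\to\W(A_1)$ sending $\eta$ to $L_\eta$. We regard corners as morphisms in $\W(A_1)$ through this functor. The corners of a triangle still form an exact triangle, and $V(c)=c\otimes1$ by (W2).

We now fix the constants. Let $j_0$ be two more than the sum of the absolute values of the degrees of all corners and all weight zero chords in $Y_\pm\subset\del A_1$. These degrees do not depend on $N$. Choose $N$ as in Lemma \ref{lemma: window}, and use it to define all $X_w$.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Set $X=X_1$, and transport a Stein structure in the deformation class of $X_w$ to $X$ by Lemma \ref{lemma: topology}. Call it $J_w$. Since $X$ is a simply connected $2$-handlebody, an almost complex structure compatible with its orientation is determined up to homotopy by $c_1$. This proves (1). Lemma \ref{lemma: topology} gives (2) and the implication ``if'' in (3).

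Suppose that $w\neq1$ in $G$ and that $X_w$ and $X_1$ are Liouville deformation equivalent. On a simply connected manifold, a trivialization of the canonical bundle is unique up to homotopy. Hence, (\ref{eq: flexible}) gives a $k$-linear exact equivalence $\W(A_1)\simeq\W(A_w)$. We use it to identify $\W(A_1)$ with the category $\T_\Gamma$ associated to $\A_w$. All $\Gamma$-degrees below refer to this identification.

By Lemmas \ref{lemma: lift}, \ref{lemma: finite} and \ref{lemma: window}, the objects $C_a$, $C_\ell$ and the seven objects $L_\eta$ have lifts. Two of the seven edges share at most one vertex. If $c$ is a corner between them, the morphism space containing $c$ is therefore $k[x]\,c$, in the notation of the preceding proof. Its generators are the nonzero scalar multiples of $c$. By Lemma \ref{lemma: homogeneous} (1), all these corners are homogeneous.

For $c\in\{a,\ell\}$ and an edge $\eta$ crossing $c$, let $\mu_{\eta,c}:L_\eta\to C_c$ span the space in Lemma \ref{lemma: window} (2). It is homogeneous, since this space is one-dimensional. Suppose $c$ cuts off the corner from $\eta$ to $\eta'$ in a triangle. The third side $\eta''$ misses $c$, so $\Hom^j(L_{\eta''},C_c)=0$ for $|j|\leq j_0$. The long exact sequence of the triangle shows that
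\begin{equation}\label{eq: corner}
\text{composition with this corner takes $\mu_{\eta',c}$ to a nonzero multiple of $\mu_{\eta,c}$.}
\end{equation}

Translate the lifts of the five edges crossing $a$ so that all $\mu_{\eta,a}$ are neutral. By (\ref{eq: corner}), every corner cut off by $a$ is neutral. Next, translate the lift of $C_\ell$ so that $\mu_{p_1q_1,\ell}$ is neutral. In the last two triangles of the table, $a$ and $\ell$ cut off the same corners. Hence, $\mu_{p_2q_1,\ell}$ and $\mu_{p_2q_2,\ell}$ are neutral as well. The remaining edges crossing $\ell$ are $\delta q_1$ and $\delta q_2$. They miss $a$, so we can translate their lifts to make $\mu_{\delta q_1,\ell}$ and $\mu_{\delta q_2,\ell}$ neutral. Now every corner in the table is neutral.

There are four corners at $\delta$. Those in $\delta p_1p_2$ and $\delta q_1q_2$ appear in the table. In each of $\delta p_1q_1$ and $\delta p_2q_2$, the other two corners appear in the table, so the corner at $\delta$ is neutral by Lemma \ref{lemma: homogeneous} (2). Thus, the product $z$ of the four corners at $\delta$ is a neutral endomorphism of $L_{\delta p_1}$ of cohomological degree two. Since $V(z)=z_\delta\otimes1$, all its powers are nonzero. The lift of $L_{\delta p_1}$ therefore has an infinite-dimensional endomorphism algebra in $\T_{\{1\}}$. However, (F1) implies that $\Hom^*$ is finite-dimensional between any two objects of $\T_{\{1\}}$. This contradiction proves (3).

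It remains to prove (4). Let $X'$ be obtained from $X_w$ by omitting the handle along $a_w$; it does not depend on $w$. Choose a PALF over $D^2$ supporting the Weinstein structure of $X'$ \cite{AO, GP}. The page $F\subset\del_+U\subset\del X'$ is a ribbon of a Legendrian graph. By Giroux's theory of contact cell decompositions (see \cite{Et}), we can positively stabilize the PALF so that a page $\widehat F$ of its boundary open book contains this ribbon. We can also arrange that $\del\widehat F$ is connected. These stabilizations preserve the deformation class \cite{GP}. If $v_1,\dots,v_d$ are the resulting vanishing cycles, then $X_w$ is supported by the PALF with fiber $\widehat F$ and monodromy
\begin{equation}\label{eq: monodromy}
(t_{v_1},\dots,t_{v_d},t_{a_w}).
\end{equation}
All the data here are fixed except $a_w=\push([s,w])(a)$, which is computed by applying finitely many fixed mapping classes as the word prescribes.
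\end{proof}

\begin{remark}
The diffeomorphism in Lemma \ref{lemma: topology} also identifies $A_w$ with $A_1$, so the group $\pi_1(A_w)$ does not depend on $w$. What changes is the free homotopy class of the Reeb orbit $\delta$. Note also that this diffeomorphism need not restrict to the contactomorphism of the boundaries constructed in the same lemma.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor: braided}]
Since $\del\widehat F$ is connected, there is a simple $3$-fold covering $q:\widehat F\to D^2$ such that every mapping class of $\widehat F$ is the lift of a braid \cite{MM}. Moreover, the Dehn twist along any nonseparating curve is the lift of a positive band \cite{LP}. Choose positive bands $\beta_1,\dots,\beta_d,\beta$ lifting to $t_{v_1},\dots,t_{v_d},t_a$, and choose braids lifting to the classes $\push(y_i)$. Substituting the latter into the word $[s,w]$, we compute a braid which lifts to $g_w$. Let $\beta(w)$ be the corresponding conjugate of $\beta$, so that it lifts to $t_{a_w}$.

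By \cite[Lemma 3.1]{Ob}, the covering $q$ extends to a simple covering of $D^4$ branched along $S_w$. The associated PALF has monodromy (\ref{eq: monodromy}), so its Stein structure is deformation equivalent to $J_w$. The assertion now follows from Theorem \ref{thm: main}.
\end{proof}

\end{document}
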